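\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title{Lowering Hausdorff Dimension One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Colvin's theorem that a compact, doubling metric space of capacity dimension $n$ has bi-H\"older embeddings into Hilbert space with images of Hausdorff dimension arbitrarily close to $n$. In place of simplicial approximation we use the Kolmogorov--Ostrand covering trick, which lets us build each coordinate separately as an upper envelope of cones.

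The proof also gives a finite-dimensional target. If the multiplicative constant may depend on the space, the target can be $\mathbb{R}^{2n+1}$. Two examples show that this is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

Hausdorff dimension depends on the metric, so it is natural to ask how far it can be lowered by re-embedding a space. When every topological embedding is allowed, the answer is classical; see~\cite{Szp} and~\cite[Theorem VII 5]{HW}.

\begin{thm}[Szpilrajn, Eilenberg]\label{classical}
Every separable metric space of topological dimension at most $n$ is homeomorphic to a subset of $[0,1]^{2n+1}$ of Hausdorff dimension at most $n$.
\end{thm}

Colvin~\cite{Col} asked the same question for embeddings with polynomial control on distances.

\begin{defn}
A homeomorphism of metric spaces is \textit{bi-H\"older} if both it and its inverse are H\"older continuous. The \textit{H\"older dimension} of $X$ is the infimum of the Hausdorff dimensions of the bi-H\"older images of $X$.
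\end{defn}

In his main theorem, the role of topological dimension is played by capacity dimension, which we recall in Section~\ref{covers}. All our spaces have at least two points.

\begin{thm}[Colvin~\cite{Col}]\label{main}
Suppose that $X$ is compact and $N$-doubling, and has capacity dimension $n$ with coefficient $\sigma$. Let $q>n$. There are $\mu>0$, $\alpha\geq1$ and $0<\beta\leq1$, depending only on $n,q,\sigma,N$, and a map $f\colon X\to\ell^2$ with $\mathcal{H}^q(f(X))\leq 4^q$ and
\begin{equation}\label{biholder}
\frac1\mu\left(\frac{d(x,y)}{\diam X}\right)^{\alpha}\leq|f(x)-f(y)|\leq\mu\left(\frac{d(x,y)}{\diam X}\right)^{\beta}\qquad\text{for all }x,y\in X.
\end{equation}
\end{thm}

Letting $q$ decrease to $n$ gives the following.

\begin{cor}[Colvin]
For compact, doubling metric spaces, H\"older dimension does not exceed capacity dimension.
\end{cor}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. Our map has $\beta=1/4$ and $\mathcal{H}^q(f(X))=0$, and it takes values in a cube $[0,1]^m$ with $m=m(n,N)$. By changing two constants in the proof we also recover the target of Theorem~\ref{classical}.

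\begin{thm}\label{euclid}
In Theorem~\ref{main}, if $\mu$ is allowed to depend on $X$, then $f$ can be chosen with values in $[0,1]^{2n+1}$.
\end{thm}

Here is the idea. At each of a sparse sequence of scales we take $m$ families of small, well separated sets, one family for each coordinate. We make each coordinate almost constant on each set of its family, with different values on different sets. Every point is covered by more than half of the families. Any two points therefore share a family, and at a suitable scale the corresponding coordinate tells them apart. At fine scales every point is missed by at most $n$ families. All but $n$ of its coordinates are then very close to a short list of values, and this bounds the dimension of the image.

Colvin's proof, the only earlier one we know of, maps $X$ to simplicial complexes by partitions of unity and adds new orthogonal directions at every stage. Much of its work lies in an inductive Lipschitz estimate for these barycentric maps, in covering the complexes, and in balancing two coupled sequences of scales. Here there are no complexes or partitions of unity, and there is one sequence of scales. The Lipschitz estimate becomes the fact that a maximum of $L$-Lipschitz functions is $L$-Lipschitz.

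The proof relies on no outside results, but several of its ideas are borrowed. From~\cite{Col} we keep the plan of taking a limit over scales each of which is a fixed power of the one before, with approximate images that are $n$-dimensional. Families which miss each point at most $n$ times, and functions almost constant on their members, come from the work of Kolmogorov~\cite{Kol} and Ostrand~\cite{Ost} on Hilbert's thirteenth problem. For cubes, it is known that such functions can be taken H\"older continuous~\cite[Chapter 11]{Lor}. Lemma~\ref{families} is a variant, with a direct proof, of the metrically controlled Ostrand theorem of Brodskiy, Dydak, Levin and Mitra~\cite[Theorem 2.4]{BDLM}. The envelope in Lemma~\ref{flatten} is adapted from McShane's extension formula~\cite{McS}.

The closest recent work is by Kovalev~\cite{Kov}. For spaces of finite upper box dimension, he uses random coordinatewise maps to bound H\"older dimension by the integer part of Hausdorff dimension. To reach the bound $n$ in this way one would first need a bi-H\"older image of dimension less than $n+1$, and capacity dimension plays no part in his argument. He also observes that a theorem of Foias and Olson~\cite{FO} gives a Euclidean target, whose dimension depends on box dimension. We are not aware of an earlier source for the target $\mathbb{R}^{2n+1}$ in Theorem~\ref{euclid}.

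\section{Capacity dimension and separated families}\label{covers}

In this section we recall the hypotheses of Theorem~\ref{main} and convert covers into the families described above. The hypotheses and the conclusion are unaffected by rescaling the metric, so until the end of Section~\ref{embedding} we assume that $\diam X=1$.

An open cover $\mathcal{U}$ of $X$ has \textit{mesh} $\sup_{U\in\mathcal{U}}\diam U$ and \textit{Lebesgue number} $\inf_{x\in X}\sup_{U\in\mathcal{U}}d(x,X\setminus U)$. Its \textit{multiplicity} is the largest number of members with a point in common. Our covers will have mesh less than $1$ and finite multiplicity, so each $X\setminus U$ is non-empty and the supremum in the Lebesgue number is attained.

\begin{defn}[\cite{BL}]\label{capacity}
The \textit{capacity dimension} of $X$ is the least integer $n\geq0$ for which there are a \textit{coefficient} $\sigma\in(0,1)$ and a \textit{threshold} $\tau>0$ as follows. For each $0<\delta\leq\tau$, some open cover of $X$ has mesh at most $\delta$, has Lebesgue number at least $\sigma\delta$, and is a union of $n+1$ families of pairwise disjoint sets.
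\end{defn}

Such a cover has multiplicity at most $n+1$.

\begin{defn}
Let $N$ be a positive integer. We call $X$ \textit{$N$-doubling} if each closed ball is covered by at most $N$ closed balls of half its radius.
\end{defn}

\begin{defn}
A family of non-empty subsets of $X$ is \textit{$r$-separated} if points of different members are always at distance at least $r$. The family \textit{covers} the points of its union, and \textit{misses} the other points of $X$.
\end{defn}

From now on $X$ is $N$-doubling and $s\coloneqq2\log_2N$. We need two standard consequences of doubling. The second serves only to keep the constants in Theorem~\ref{main} independent of $\tau$.

\begin{lem}\label{doubling}
\leavevmode
\begin{enumerate}[(a)]
\item If $0<r\leq1/4$, then an $r$-separated family has at most $r^{-s}$ members.
\item If $0<\delta<1$, then $X$ has an open cover with mesh at most $\delta$, Lebesgue number at least $\delta/4$, and multiplicity at most $N^3$.
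\end{enumerate}
\end{lem}

\begin{proof}
A ball of radius $R$ is covered by at most $N^j$ sets of diameter at most $2^{1-j}R$.

(a) Choose $j$ with $2/r<2^j\leq4/r$. Then $X$ is covered by at most $N^j\leq(4/r)^{s/2}\leq r^{-s}$ sets of diameter less than $r$, and each of these meets at most one member of the family.

(b) Take a maximal set of points with mutual distances at least $\delta/4$, and cover $X$ by the open balls of radius $\delta/2$ about them. Every point is within $\delta/4$ of a centre, which gives the Lebesgue number. The centres of the balls containing $x$ lie in $B(x,\delta/2)$. This ball is covered by at most $N^3$ sets of diameter at most $\delta/8$, each containing at most one centre.
\end{proof}

\begin{lem}\label{families}
Let $m\geq1$ and $\nu\geq0$ be integers and let $r>0$. Suppose that an open cover $\mathcal{U}$ has mesh at most $\delta<1$, Lebesgue number at least $mr$, and multiplicity at most $\nu+1$. Then there are $r$-separated families $\mathcal{P}^1,\dots,\mathcal{P}^m$ of sets of diameter at most $\delta$ such that each point of $X$ is missed by at most $\nu$ of them.
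\end{lem}

\begin{proof}
The functions $w_U(x)\coloneqq d(x,X\setminus U)$, for $U\in\mathcal{U}$, are $1$-Lipschitz. For $1\leq a\leq m$, let $G^a$ be the set of $x$ for which no $w_U(x)$ lies in the open interval $((a-1)r,ar)$. At a given $x$, at most $\nu+1$ of the numbers $w_U(x)$ are non-zero, and one of these is at least $mr$. Hence $x$ lies outside at most $\nu$ of the sets $G^a$.

Label each $x\in G^a$ by the set $\{U\in\mathcal{U}\mid w_U(x)\geq ar\}$, and let $\mathcal{P}^a$ be the partition of $G^a$ according to label. Labels are non-empty, so each part lies in a member of $\mathcal{U}$. If $x,y\in G^a$ have different labels, then some $w_U$ is at least $ar$ at one of them and at most $(a-1)r$ at the other, so $d(x,y)\geq r$.
\end{proof}

\section{Construction of the coordinates}\label{construction}

Let $X$ and $q$ be as in Theorem~\ref{main}. We first choose the scales and the families, and then build the approximations to each coordinate of $f$.

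\subsection{Choosing families at sparse scales}

Put
\begin{equation}\label{choices}
m\coloneqq2(n+N^3)+1,\qquad r_0\coloneqq\frac{\sigma}{4m},
\end{equation}
and
\begin{equation}\label{scales}
A\coloneqq s+3+\frac{(s+1)m}{q-n},\qquad r_{k+1}\coloneqq r_k^{2A}\quad(k\geq0).
\end{equation}
For $k\geq1$ let $\delta=r_k/r_0$, and note that $\delta\leq r_0\leq1/4$. Take a cover of mesh at most $\delta$ from Definition~\ref{capacity} if $\delta\leq\tau$, and from Lemma~\ref{doubling}(b) otherwise. In both cases its Lebesgue number is at least $\sigma\delta/4\geq mr_k$. Lemma~\ref{families} gives families $\mathcal{P}_k^1,\dots,\mathcal{P}_k^m$ with these properties.
\begin{enumerate}[(P1)]
\item Each $\mathcal{P}_k^a$ is $r_k$-separated, and its members have diameter at most $r_k/r_0$.
\item For every $k\geq1$, each point is missed by fewer than $m/2$ of the families.
\item For all large $k$, each point is missed by at most $n$ of the families.
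\end{enumerate}

\subsection{The approximating functions}

\begin{prop}\label{approx}
For each $1\leq a\leq m$ there are functions $f_k^a\colon X\to\mathbb{R}$, $k\geq0$, with $f_0^a=0$, such that
\begin{enumerate}[(i)]
\item $f_k^a$ is $(1/r_k)$-Lipschitz;
\item $0\leq f_{k+1}^a-f_k^a\leq\frac12r_k^A$;
\item for $k\geq1$, the function $f_k^a$ is constant on each member of $\mathcal{P}_k^a$, and these constants are distinct integer multiples of $r_k^{s+1}$.
\end{enumerate}
\end{prop}

The inductive step is the following lemma.

\begin{lem}\label{flatten}
Let $0<r\leq1/4$ and $\omega\geq0$, and let $\mathcal{P}$ be an $r$-separated family. Suppose that $g\colon X\to[0,1/2]$ is $(1/r)$-Lipschitz and varies by at most $\omega$ on each member of $\mathcal{P}$. Then there is a $(1/r)$-Lipschitz function $h$ with $g\leq h\leq g+\omega+r$ which is constant on each member of $\mathcal{P}$, the constants being distinct integer multiples of $r^{s+1}$.
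\end{lem}

\begin{proof}
A closed interval of length $r$ contains at least $\lfloor r^{-s}\rfloor$ multiples of $r^{s+1}$, and $|\mathcal{P}|\leq\lfloor r^{-s}\rfloor$ by Lemma~\ref{doubling}(a). So we can choose, one at a time, distinct multiples $c_P\in[\sup_Pg,\ \sup_Pg+r]$ for $P\in\mathcal{P}$. They all lie in $[0,1]$. Define
\[
h(x)\coloneqq\max\Big(\{g(x)\}\cup\{c_P-d(x,P)/r\mid P\in\mathcal{P}\}\Big).
\]
Then $h$ is $(1/r)$-Lipschitz and $h\geq g$. If $x\in P$, then $g(x)\leq c_P$, and $c_Q-d(x,Q)/r\leq c_Q-1\leq0$ for $Q\neq P$. Hence $h(x)=c_P$. Finally, for any $x\in X$ and $p\in P\in\mathcal{P}$,
\[
c_P-d(x,p)/r\leq g(p)+\omega+r-d(x,p)/r\leq g(x)+\omega+r.
\]
Taking the supremum over $p$ and $P$ gives $h\leq g+\omega+r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
Each $r_{j+1}^A$ is at most half of $r_j^A$, so
\begin{equation}\label{sum}
\sum_{j\geq k}\tfrac12r_j^A\leq r_k^A\leq\tfrac12\qquad(k\geq0).
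\end{equation}
Suppose that $f_0^a,\dots,f_k^a$ have been constructed. By (ii) and~\eqref{sum}, $f_k^a$ takes values in $[0,1/2]$. By (i) it is $(1/r_{k+1})$-Lipschitz. By (i) and (P1) it varies by at most $\omega\coloneqq r_{k+1}/(r_0r_k)$ on each member of $\mathcal{P}_{k+1}^a$. Let $f_{k+1}^a$ be the function given by Lemma~\ref{flatten} for this family, with $g=f_k^a$ and $r=r_{k+1}$. It satisfies (i) and (iii). It satisfies (ii) because $A\geq3$ and $r_k\leq r_0\leq1/4$ give
\[
\omega+r_{k+1}\leq2r_k^{2A-2}\leq\tfrac12r_k^A.\qedhere
\]
\end{proof}

\section{The embedding}\label{embedding}

We now pass to the limit and check the two conclusions of Theorem~\ref{main}.

\subsection{The definition of $f$}

By Proposition~\ref{approx}(ii) and~\eqref{sum}, the functions $f_k^a$ increase to a limit $f^a\colon X\to[0,1]$, and
\begin{equation}\label{tail}
0\leq f^a-f_k^a\leq r_k^A\qquad(k\geq0).
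\end{equation}
Let $f\coloneqq(f^1,\dots,f^m)\colon X\to[0,1]^m$, where we regard Euclidean $\mathbb{R}^m$ as a subspace of $\ell^2$.

\subsection{The image has zero $q$-measure}

\begin{prop}\label{measure}
We have $\mathcal{H}^q(f(X))=0$.
\end{prop}

\begin{proof}
Take $k$ large enough for (P3), and write $r=r_k$. Let $E$ be the union of the intervals $[c,c+r^A]$, where $c$ runs over the multiples of $r^{s+1}$ in $[0,1]$. There are at most $2r^{-(s+1)}$ of these intervals, while $[0,1]$ is covered by at most $2r^{-A}$ intervals of the same length.

If $\mathcal{P}_k^a$ covers $x$, then $f^a(x)\in E$ by Proposition~\ref{approx}(iii) and~\eqref{tail}. So, by (P3), each point of $f(X)$ has at least $m-n$ coordinates in $E$. Hence $f(X)$ is covered by at most
\[
\binom{m}{n}\big(2r^{-(s+1)}\big)^{m-n}\big(2r^{-A}\big)^n\leq4^m\,r^{-(s+1)m-An}
\]
cubes of side $r^A$. The $q$-th powers of their diameters sum to at most
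\[
4^mm^{q/2}\,r^{A(q-n)-(s+1)m}.
\]
The exponent of $r$ is positive by~\eqref{scales}, so this tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{The map $f$ is bi-H\"older}

\begin{prop}\label{holder}
Let $\alpha\coloneqq2A(s+2)$. If $x,y\in X$ and $t\coloneqq d(x,y)>0$, then
\[
(r_0t)^\alpha\leq|f(x)-f(y)|\leq\frac{2\sqrt m}{r_0}\,t^{1/4}.
\]
\end{prop}

\begin{proof}
As $t\leq1$, there is $k\geq0$ with $r_{k+1}<r_0t\leq r_k$. By (P2), some family $\mathcal{P}_{k+1}^a$ covers both $x$ and $y$. Its members have diameter at most $r_{k+1}/r_0<t$, so $x$ and $y$ lie in different members. By Proposition~\ref{approx}(iii) and~\eqref{tail},
\[
|f^a(x)-f^a(y)|\geq r_{k+1}^{s+1}-r_{k+1}^A\geq r_{k+1}^{s+2}=r_k^\alpha\geq(r_0t)^\alpha,
\]
where the second inequality uses $A\geq s+2$ and $r_{k+1}\leq1/2$.

For the upper bound, choose instead $k\geq0$ with $r_{k+1}<r_0\sqrt t\leq r_k$. By Proposition~\ref{approx}(i) and~\eqref{tail}, every coordinate satisfies
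\[
|f^a(x)-f^a(y)|\leq\frac{t}{r_k}+r_k^A\leq\frac{\sqrt t}{r_0}+\sqrt{r_{k+1}}\leq\frac{2}{r_0}\,t^{1/4}.\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{measure} gives the bound on the measure. Proposition~\ref{holder} gives~\eqref{biholder} with
\[
\alpha=2A(s+2),\qquad\beta=1/4,\qquad\mu=\max\{r_0^{-\alpha},\,2\sqrt m/r_0\}.
\]
By~\eqref{choices} and~\eqref{scales}, these depend only on $n,q,\sigma,N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Replace~\eqref{choices} by $m\coloneqq2n+1$ and $r_0\coloneqq\min\{\sigma/(4m),\tau\}$. Then $r_k/r_0\leq r_0\leq\tau$ for every $k\geq1$, so all our covers come from Definition~\ref{capacity}. At every scale, each point is therefore missed by at most $n<m/2$ families. Thus (P1)--(P3) hold, and the rest of the proof is unchanged. Of the three constants, only $\mu$ involves $\tau$.
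\end{proof}

\section{The Euclidean statement is sharp}

The first example shows that the target in Theorem~\ref{euclid} cannot be made smaller. The second shows that, for this target, $\mu$ must be allowed to depend on $X$.

\begin{exmp}
For $n\geq1$, let $X$ be the $n$-skeleton of a Euclidean $(2n+2)$-simplex. It is compact and doubling. As a finite union of $n$-simplices it has Nagata dimension $n$~\cite[Section 2]{LS}, and for compact spaces this agrees with capacity dimension. By the van Kampen--Flores theorem~\cite[Chapter 5]{Mat}, there is no continuous injection of $X$ into $\mathbb{R}^{2n}$.
\end{exmp}

\begin{exmp}
The grids $X_j=[0,1]^2\cap2^{-j}\mathbb{Z}^2$ have the same diameter and a common doubling constant. Covers by singletons show that each has capacity dimension $0$ with coefficient $1/2$. Suppose that maps $X_j\to[0,1]$ satisfied~\eqref{biholder} with $\mu,\alpha,\beta$ independent of $j$. A diagonal subsequence would converge at every point of $\bigcup_jX_j$, and the limit would extend to a map of $[0,1]^2$ satisfying~\eqref{biholder}. This would be a continuous injection of a square into an interval, which is impossible.
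\end{exmp}

\begin{thebibliography}{BDLM08}

\bibitem[BDLM08]{BDLM}
N.~Brodskiy, J.~Dydak, M.~Levin, and A.~Mitra.
\newblock A Hurewicz theorem for the Assouad--Nagata dimension.
\newblock {\em J. Lond. Math. Soc. (2)}, 77(3):741--756, 2008.
\newblock Numbering as in arXiv:math/0605416.

\bibitem[BL07]{BL}
S.~V. Buyalo and N.~D. Lebedeva.
\newblock Dimensions of locally and asymptotically self-similar spaces.
\newblock {\em Algebra i Analiz}, 19(1):60--92, 2007.

\bibitem[Col21]{Col}
S.~Colvin.
\newblock Minimising Hausdorff dimension under H\"older equivalence.
\newblock {\em J. Lond. Math. Soc. (2)}, 103(3):781--816, 2021.
\newblock Our comparisons are with the preprint arXiv:1901.06290.

\bibitem[FO96]{FO}
C.~Foias and E.~J. Olson.
\newblock Finite fractal dimension and H\"older--Lipschitz parametrization.
\newblock {\em Indiana Univ. Math. J.}, 45(3):603--616, 1996.

\bibitem[HW48]{HW}
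W.~Hurewicz and H.~Wallman.
\newblock {\em Dimension Theory}.
\newblock Princeton University Press, 1948.

\bibitem[Kol57]{Kol}
A.~N. Kolmogorov.
\newblock On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition.
\newblock {\em Dokl. Akad. Nauk SSSR}, 114:953--956, 1957.

\bibitem[Kov26]{Kov}
L.~V. Kovalev.
\newblock Dimension reduction by bi-H\"older maps.
\newblock arXiv:2611.11482, 2026.

\bibitem[Lor66]{Lor}
G.~G. Lorentz.
\newblock {\em Approximation of Functions}.
\newblock Holt, Rinehart and Winston, 1966.

\bibitem[LS05]{LS}
U.~Lang and T.~Schlichenmaier.
\newblock Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
\newblock {\em Int. Math. Res. Not.}, (58):3625--3655, 2005.

\bibitem[Mat03]{Mat}
J.~Matou\v{s}ek.
\newblock {\em Using the Borsuk--Ulam Theorem}.
\newblock Springer, 2003.

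\bibitem[McS34]{McS}
E.~J. McShane.
\newblock Extension of range of functions.
\newblock {\em Bull. Amer. Math. Soc.}, 40(12):837--842, 1934.

\bibitem[Ost65]{Ost}
P.~A. Ostrand.
\newblock Dimension of metric spaces and Hilbert's problem 13.
\newblock {\em Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem[Szp37]{Szp}
E.~Szpilrajn.
\newblock La dimension et la mesure.
\newblock {\em Fund. Math.}, 28:81--89, 1937.

\end{thebibliography}
\end{document}
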